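\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fbar}{\bar{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}
\title{On universal systems in which all points are generic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37A05, 37A30}
\keywords{Generic points, topological models, universal systems, disjointness, mean orbital pseudo-metric, $\Fbar$-continuity}

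\begin{abstract}
We ask whether a change of topological model can make the ergodic theorem hold at every point, for all invariant measures at once. The answer depends on whether the limit measures are required to be ergodic. We prove that for every topological dynamical system there is another one in which all points are generic and which has, up to isomorphism and apart from one fixed point, the same ergodic measures. In particular, a single system with all points generic carries every ergodic system. In contrast, if every point of a system is generic for an \emph{ergodic} measure, then a typical stationary process is disjoint from all invariant measures of that system. Hence no system for which the mean orbital pseudo-metric $\Fbar$ is continuous is universal, and the theorems of Jewett--Krieger and Hansel have no simultaneous version.
\end{abstract}

\maketitle

\section{Introduction}

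Throughout, a topological dynamical system $(X,T)$ consists of a compact metric space $(X,d)$ and a continuous map $T$ of $X$ into itself. Zheng and Zheng \cite{ZZ20} compared orbits by means of the \emph{mean orbital pseudo-metric}
\[
\Fbar(x,y)=\limsup_{n\to\infty}\min_{\sigma}\frac1n\sum_{k=0}^{n-1}d(T^kx,T^{\sigma(k)}y),
\]
with the minimum taken over all permutations of $\{0,\dots,n-1\}$. The system is \emph{$\Fbar$-continuous} if $\Fbar$ is a continuous function on $X\times X$. Consider the following three properties, each of which implies the next:
\begin{enumerate}
\item[(U)] every orbit closure is uniquely ergodic;
\item[(E)] every point is generic for an ergodic measure;
\item[(G)] every point is generic for an invariant measure.
\end{enumerate}
Systems with property (E) are called \emph{pointwise ergodic}. We call systems with property (G) \emph{pointwise generic}. Cai, Kwietniak, Li and Pourmand \cite[Theorem 4.4]{CKLP} proved that any one of these properties, together with continuity of the map sending a point to the measure it generates, is equivalent to $\Fbar$-continuity. It is also equivalent to uniform convergence of the ergodic averages of all continuous functions (see also Downarowicz and Weiss \cite{DW21}). The authors of \cite{CKLP} go on to consider what happens without the continuity assumption. This line of research goes back to Dowker and Lederer \cite{DL} and to Katznelson and Weiss \cite{KW}, whose example shows that the assumption cannot simply be dropped.

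Such examples separate the classes, but they do not tell us how much ergodic theory the systems in each class can contain. For one measure at a time there is no restriction. By the Jewett--Krieger theorem \cite{J70,K72} every ergodic automorphism has a uniquely ergodic model. By Hansel's theorem \cite{H74}, refined in \cite{DW22}, every aperiodic automorphism has an $\Fbar$-continuous model. A topological system, however, usually has uncountably many ergodic measures, and one would like a single model which serves all of them. For minimality this is possible: Weiss \cite{W89} found a minimal system carrying all aperiodic ergodic automorphisms, and Downarowicz \cite{D06} gave every aperiodic zero-dimensional system a minimal model with the same invariant measures.

We solve the simultaneous problem for the properties listed above. The dividing line runs between (G) and (E), although these two conditions are equivalent in the presence of continuity. Our main results are the following.
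\begin{enumerate}
\item \emph{Property \textup{(G)} puts no restriction on the ergodic systems that can occur together} (Theorem \ref{thm:model}). For every $(X,T)$ there is a pointwise generic system $(Y,S)$ with a fixed point $*$ such that every invariant measure on $X$ is isomorphic to an invariant measure on $Y$, and every ergodic measure on $Y$, other than the Dirac measure at $*$, is isomorphic to an ergodic measure on $X$. Consequently, one pointwise generic system carries all measure-preserving systems.
\item \emph{Property \textup{(E)} excludes most ergodic systems} (Theorem \ref{thm:disjoint}). If $(Y,T)$ is pointwise ergodic, then the invariant measures of a full shift which are disjoint from \emph{all} invariant measures on $Y$ form a dense $G_\delta$ set.
\end{enumerate}
Thus the two-shift has a model in which all ergodic averages of continuous functions converge everywhere, but every such model contains a point generic for a non-ergodic measure. The second result applies in particular to systems with property (U) and to $\Fbar$-continuous systems, so it rules out a simultaneous form of the Jewett--Krieger and Hansel theorems. It extends del Junco's theorem \cite{dJ81}, that a typical transformation is disjoint from a given ergodic one, to the whole family of measures of a pointwise ergodic system. An earlier non-universality result, with an obstruction of a different kind, is Serafin's theorem \cite{S13} that no system of zero entropy carries all ergodic systems of zero entropy.

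The first result is proved by compactifying $X$ with the help of the variational ergodic inequality \cite{B89,JKRW}, whose constant does not depend on the measure. The construction also uses the iteration of the maximal operator due to Rubio de Francia \cite{RdF}. The second result combines a category argument with Lemma \ref{lem:coarse}, a combinatorial statement in the spirit of Pt\'ak's lemma \cite{P59}. That lemma shows that no analogous uniform estimate can guarantee ergodicity of the limit measures.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. From now on $\sigma$ denotes the shift on any space of sequences. The set $\M_T(X)$ of invariant Borel probability measures of $(X,T)$ carries the weak$^*$ topology. For a function $f$ on $X$ put
\[
A_nf=\frac1n\sum_{i=0}^{n-1}f\circ T^i .
\]
The map used in this notation will always be clear from the domain of $f$. A point $x$ is \emph{generic} for $\mu$ if $A_nf(x)\to\int f\dd\mu$ for all $f\in C(X)$. So $x$ is generic for some invariant measure exactly when all these averages converge. Continuous equivariant maps send generic points to generic points.

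The Besicovitch pseudo-metric $D_B(x,y)=\limsup_n\frac1n\sum_{i<n}d(T^ix,T^iy)$ dominates $\Fbar$. By \cite[Theorem 3.6]{CKLP}, the set of limit points of the empirical measures of $x$ depends $\Fbar$-continuously on $x$ in the Hausdorff metric. We need only the following consequence.

\begin{lem}\label{lem:closed}
If the points $x_k$ are generic and $\Fbar(x_k,x)\to0$, then $x$ is generic. In particular, this holds if $D_B(x_k,x)\to0$.
\end{lem}

For $r\geq1$ the \emph{$r$-variation} of a real sequence $a=(a_n)_{n\in\N}$ is
\[
V_r(a)=\sup_{n_0<\dots<n_k}\Bigl(\sum_{i=1}^k|a_{n_i}-a_{n_{i-1}}|^r\Bigr)^{1/r}.
\]
It is a seminorm, possibly infinite, and $V_r(a)\leq2\|a\|_{\ell^r}$. Sequences of finite $r$-variation converge. We use three known inequalities, valid for every invariant probability measure $\mu$ and every real $f\in L^2(\mu)$. The first two are the maximal ergodic theorem and the dominated ergodic theorem:
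\begin{gather}
\int_{\{\sup_nA_nf>0\}}f\dd\mu\geq0,\label{eq:hopf}\\
\bigl\|\sup_n|A_nf|\bigr\|_2\leq2\|f\|_2.\label{eq:max}
\end{gather}
The third is the variational inequality of Bourgain \cite{B89} and Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}: for each $r>2$ there is an absolute constant $C_r$ such that
\begin{equation}\label{eq:var}
\bigl\|V_r\bigl((A_nf)_{n\in\N}\bigr)\bigr\|_2\leq C_r\|f\|_2 .
\end{equation}
For non-invertible maps it follows by passing to the natural extension.

Invariant measures $\mu$ and $\nu$ of two systems are \emph{disjoint} if $\mu\times\nu$ is the only invariant measure of the product system with marginals $\mu$ and $\nu$. A non-trivial factor of $\nu$ is never disjoint from $\nu$. A \emph{periodic measure} is the invariant measure on a periodic orbit. Periodic measures are dense among the invariant measures of a full shift over any compact metric alphabet. For the shift on two symbols, the non-atomic ergodic measures of zero entropy form a residual set \cite[Chapter 21]{DGS}.

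\section{Pointwise generic models}

Fix a topological dynamical system $(X,T)$. We attach to each point a sequence of new coordinates, each of which measures the fluctuations of the ergodic averages of a function of the preceding coordinates. We then take the closure and collapse to one point the set where the total fluctuation is infinite.

Let $H=[0,\infty]^{\N_0}$ and $Z=X\times H^{\N}$. Let $S$ act on $Z$, and also on $Z\times H$, by $T$ on $X$ and by the shift on each copy of $H$. For $z=(x,u_1,u_2,\dots)\in Z$ put $t_i(z)=u_i(0)$, so that $u_i(n)=t_i(S^nz)$. A function on $Z$ has \emph{level $i$} if it depends only on $x,u_1,\dots,u_{i-1}$. Continuous functions of finite level are dense. We can therefore choose a dense sequence $(f_j)_{j\in\N}$ in $C(Z,[0,1])$ such that $f_j$ has level $2j-1$, inserting constant functions if necessary.

For $i\in\N$ define a function $g_i\in C(Z,[0,1])$ of level $i$ and a seminorm $\|\cdot\|_{(i)}$ on sequences by
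\[
\begin{aligned}
g_{2j-1}&=2^{-j}f_j, & \|a\|_{(2j-1)}&=V_3(a),\\
g_{2j}&=\tfrac14\min\{1,t_j\},\qquad & \|a\|_{(2j)}&=\sup_n|a_n|.
\end{aligned}
\]
Write $\alpha_i(z)=(A_ng_i(z))_{n\in\N}$. The function $z\mapsto\|\alpha_i(z)\|_{(i)}$ is a supremum of continuous functions, hence it is lower semicontinuous. We also have
\begin{equation}\label{eq:shift}
\|a\|_{(i)}\leq2\|a\|_{\ell^3}
\qquad\text{and}\qquad
|A_ng_i(S^mz)-A_ng_i(z)|\leq\frac mn\sup g_i .
\end{equation}

Define Borel maps $\tau_i\colon X\to[0,\infty]$ and $\theta\colon X\to Z$ by
\[
\theta(x)=\bigl(x,(\tau_1(T^nx))_n,(\tau_2(T^nx))_n,\dots\bigr),
\qquad
\tau_i(x)=\|\alpha_i(\theta(x))\|_{(i)} .
\]
This is a legitimate recursion on $i$, because $\alpha_i$ has level $i$. Clearly $\theta\circ T=S\circ\theta$. Put $B=\sum_i\tau_i$. For $s,s'\in[0,\infty]$ we read $|s-s'|\leq\lambda$ as the two inequalities $s\leq s'+\lambda$ and $s'\leq s+\lambda$.

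\begin{lem}\label{lem:estimates}
There are numbers $\lambda_i>0$ with $\sum_i\lambda_i=4$ such that $|\tau_i\circ T-\tau_i|\leq\lambda_i$ on $X$. Moreover, $B$ is finite $\mu$-almost everywhere for every $\mu\in\M_T(X)$.
\end{lem}
\begin{proof}
Write $i=2^r(2j-1)$ with $r\geq0$ and $j\geq1$. We claim that
\[
|\tau_i\circ T-\tau_i|\leq\lambda_i:=3\cdot2^{-j}4^{-r}
\qquad\text{and}\qquad
\|\tau_i\|_{L^2(\mu)}\leq C_3\,2^{-j-r}.
\]
For $r=0$ the first bound follows from \eqref{eq:shift}, since $2(\sum_nn^{-3})^{1/3}<3$. The second follows from \eqref{eq:var} applied to $g_i\circ\theta$. Next, we have
\[
\tau_{2i}=\tfrac14\sup_nA_n\bigl(\min\{1,\tau_i\}\bigr).
\]
So passing from $i$ to $2i$ divides the first bound by $4$ and, by \eqref{eq:max}, the second by $2$. This proves the claim. Summing over $i$ gives $\sum_i\lambda_i=4$ and $\|B\|_{L^2(\mu)}\leq2C_3$.
\end{proof}

It follows that $|B\circ T-B|\leq4$. The Borel set $X'=\{B<\infty\}$ satisfies $T^{-1}X'=X'$ and has full measure for all invariant measures. Define an equivariant Borel injection
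\[
\iota\colon X'\to Z\times H,\qquad \iota(x)=\bigl(\theta(x),(B(T^nx))_n\bigr).
\]
Let $\hat Y$ be the closure of $\iota(X')$, and put
\[
Y_0=\{(z,b)\in\hat Y: b(0)<\infty\}.
\]
Every $(z,b)\in\hat Y$ satisfies $|b(n+1)-b(n)|\leq4$ for all $n$. Therefore $S$ maps the locally compact, separable, metrisable space $Y_0$ properly into itself. It extends to a continuous map of the one-point compactification $Y=Y_0\cup\{*\}$, with $S(*)=*$. (If $Y_0$ is compact, then $*$ is isolated.) Let $\pi\colon Y_0\to X$ be the projection to the first coordinate.

The new coordinates of a point of $Y_0$ need not be given by the formulas which define $\iota$, because fluctuations may escape to infinite time in the limit. The next lemma records what survives.

\begin{lem}\label{lem:limit}
Every $(z,b)\in Y_0$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{lim1} $\|\alpha_i(z)\|_{(i)}\leq t_i(z)$ for all $i$, and $\sum_it_i(z)<\infty$.
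\item\label{lim2} The number $\kappa(z,b)=b(n)-\sum_it_i(S^nz)$ is non-negative and independent of $n$.
\item\label{lim3} $|t_i(S^mz)-t_i(z)|\leq\|\alpha_i(S^mz)-\alpha_i(z)\|_{(i)}$ for all $i$ and $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\iota(x_k)\to(z,b)$. For every $I$ and $n$ we have
\[
b(n)-\sum_{i\leq I}t_i(S^nz)=\lim_{k\to\infty}\sum_{i>I}\tau_i(T^nx_k)\geq0 .
\]
By Lemma \ref{lem:estimates}, this quantity differs from its value at $n=0$ by at most $n\sum_{i>I}\lambda_i$. Letting $I\to\infty$ we obtain \ref{lim2} and the second part of \ref{lim1}. The first part of \ref{lim1} follows from lower semicontinuity.

Inequality \ref{lim3} holds for $\theta(x_k)$ in place of $z$, by the triangle inequality. By \eqref{eq:shift} and dominated convergence, $z\mapsto\alpha_i(S^mz)-\alpha_i(z)$ is a continuous map from $Z$ to $\ell^3$. So the right-hand side of \ref{lim3} is continuous on $Z$, and the inequality passes to the limit.
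\end{proof}

\begin{lem}\label{lem:generic}
Every point of $Y$ is generic.
\end{lem}
\begin{proof}
Fix $(z,b)\in Y_0$. By Lemma \ref{lem:limit}\ref{lim1} with $i=2j-1$, the sequence $(A_nf_j(z))_n$ has finite $3$-variation, so it converges. Hence $z$ is generic in $(Z,S)$.

Let $\kappa=\kappa(z,b)$ and, for $I\in\N$, put $b^I(n)=\kappa+\sum_{i\leq I}t_i(S^nz)$. With $\kappa$ regarded as a constant, this formula defines a continuous equivariant map $Z\to Z\times H$. So $(z,b^I)$ is generic. By Lemma \ref{lem:limit}\ref{lim2},
\[
\bigl|e^{-b(n)}-e^{-b^I(n)}\bigr|
\leq\min\Bigl\{1,\sum_{i>I}t_i(S^nz)\Bigr\}
\leq4\sum_{i>I}g_{2i}(S^nz).
\]
By Lemma \ref{lem:limit}\ref{lim1} for even indices, the average of the right-hand side over any interval $0\leq n<N$ is at most $4\sum_{i>I}t_{2i}(z)$. This bound tends to $0$ as $I\to\infty$.

Give $H$ the metric $\sum_n2^{-n-1}|e^{-b(n)}-e^{-b'(n)}|$, and give $Z\times H$ the sum of this metric and any metric on $Z$. We have shown that $D_B((z,b),(z,b^I))\to0$. By Lemma \ref{lem:closed}, $(z,b)$ is generic in $Z\times H$, and hence in $\hat Y$. Finally, the map $\hat Y\to Y$ which sends $\hat Y\setminus Y_0$ to $*$ and is the identity on $Y_0$ is continuous and equivariant. So $(z,b)$ is generic in $Y$. The fixed point $*$ is trivially generic.
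\end{proof}

\begin{lem}\label{lem:iso}
If $\nu$ is an ergodic measure on $Y$ other than the Dirac measure at $*$, then $\pi$ is an isomorphism between $(Y,\nu,S)$ and $(X,\pi_*\nu,T)$.
\end{lem}
\begin{proof}
By ergodicity $\nu(Y_0)=1$. The Borel function $\kappa$ is invariant, hence almost everywhere constant. So $b$ is almost everywhere a function of $z$, by Lemma \ref{lem:limit}\ref{lim2}. We show that for each $i$ the function $t_i$ agrees almost everywhere with a Borel function of level $i$. Since $u_i(n)=t_i(S^nz)$, induction on $i$ then shows that $z$ is almost everywhere a function of $x$, which proves the lemma.

Fix $i$. Let $\mathcal B$ be the space of sequences that can be approximated by eventually constant sequences in the norm $|a_1|+\|a\|_{(i)}$. It is a separable normed space. We claim that $\alpha_i(z)\in\mathcal B$ almost everywhere. For even $i$ this holds because $\alpha_i(z)$ converges. For odd $i$ note that $a=\alpha_i(z)$ converges and that $V_{5/2}(a)<\infty$ almost everywhere, by \eqref{eq:var}. The distance from $a$ to the sequence $(a_{\min\{n,L\}})_n$ is the $3$-variation of the tail $(a_n)_{n\geq L}$, and
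\[
V_3\bigl((a_n)_{n\geq L}\bigr)^3\leq V_{5/2}(a)^{5/2}\sup_{m,n\geq L}|a_m-a_n|^{1/2}\longrightarrow0
\qquad(L\to\infty).
\]
This proves the claim. It also shows that $\alpha_i$ is an almost everywhere limit of measurable maps into $\mathcal B$, so it is measurable.

Let $\Gamma\subset\mathcal B\times\R$ be the support of the distribution of $(\alpha_i,t_i)$ under $\nu$. By ergodicity and separability, for almost every point the pairs $(\alpha_i(S^mz),t_i(S^mz))$ with $m\geq0$ form a dense subset of $\Gamma$. By Lemma \ref{lem:limit}\ref{lim3}, any two such pairs $(a,s)$ and $(a',s')$ satisfy $|s-s'|\leq\|a-a'\|_{(i)}$. The same inequality therefore holds on $\Gamma$, so $\Gamma$ is the graph of a Lipschitz function. Thus $t_i$ is almost everywhere a Lipschitz function of $\alpha_i$, and $\alpha_i$ has level $i$.
\end{proof}

Since $\pi\circ\iota$ is the identity on $X'$, Lemmas \ref{lem:estimates}, \ref{lem:generic} and \ref{lem:iso} prove the first main result.

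\begin{thm}\label{thm:model}
For every topological dynamical system $(X,T)$ there are a topological dynamical system $(Y,S)$, a point $*\in Y$ with $S^{-1}\{*\}=\{*\}$, and a continuous equivariant map $\pi\colon Y\setminus\{*\}\to X$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every point of $Y$ is generic for an invariant measure;
\item $\pi$ has an equivariant Borel section $\iota$, defined on an invariant Borel set which has full measure for all $\mu\in\M_T(X)$;
\item $\pi$ is a measure-theoretic isomorphism for every ergodic measure on $Y$ other than the Dirac measure at $*$.
\end{enumerate}
In particular, $Y$ and $X$ have the same topological entropy and, apart from the one-point system, the same ergodic measures up to isomorphism.
\end{thm}

\begin{rem}\label{rem:invertible}
If $T$ is a homeomorphism, then $S$ can be chosen to be one too. Replace $(Y,S)$ by its natural extension and $\iota$ by $x\mapsto(\iota(T^{-n}x))_{n\geq0}$. A point of the natural extension is generic whenever its projection to $Y$ is. By Lemma \ref{lem:iso} every ergodic measure on $Y$ is invertible modulo null sets, so it is isomorphic to its natural extension.
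\end{rem}

\subsection{A universal example}
Let $Q$ be the Hilbert cube. Every measure-preserving map of a standard probability space is isomorphic to an invariant measure of the shift on $Q^{\N_0}$. Applying Theorem \ref{thm:model} to this shift and to its two-sided version gives the following.

\begin{cor}\label{cor:universal}
There is a pointwise generic system which carries an isomorphic copy of every measure-preserving map of a standard probability space. Moreover, the shift on $Q^{\Z}$ is Borel isomorphic to a pointwise generic homeomorphism, after removing from both systems sets which are null for all invariant measures.
\end{cor}
\begin{proof}
Only the second statement needs an argument. Let $Y$ and $\iota\colon X'\to Y$ be given by Remark \ref{rem:invertible} for $X=Q^\Z$, and let $j\colon Y\to X$ be an equivariant topological embedding. Let $X''$ be the set of points at which all iterates of $j\circ\iota$ are defined, and let $Y''=j^{-1}(X'')$. These invariant Borel sets have full measure for all invariant measures. They satisfy $\iota(X'')\subset Y''$ and $j(Y'')\subset X''$. The Schr\"oder--Bernstein construction now gives an equivariant Borel bijection between them.
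\end{proof}

\begin{rem}
Theorem \ref{thm:model} does not preserve the simplex of invariant measures, and in general no pointwise generic model can. Suppose that a system has more than one invariant measure and that its ergodic measures are dense, as is the case for a full shift. Then a typical invariant measure is ergodic and has the largest possible support $C$. So there are two different ergodic measures with support $C$, and the generic points of each are dense in $C$. If all points were generic, then for a suitable continuous $f$ the function $\lim_nA_nf$ would have no continuity point on $C$. This contradicts Baire's theorem.
\end{rem}

\section{Pointwise ergodicity and disjointness}

In the previous section we used that the points with many fluctuations lie in an open set which is small for all invariant measures at once. We now show that nothing similar is true for ergodicity of the limit measure. A closed set of sequences which is not small for any periodic measure must contain a sequence in which long constant runs of every letter keep returning with large frequency.

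Fix the alphabet $\{1,\dots,R\}$. For $\ell\in\N$ and $c>0$, call a non-empty word $w$ \emph{$(\ell,c)$-coarse} if, for every letter $a$, the word $a^\ell$ occurs in $w$ at no fewer than $c|w|$ starting positions. Such a word has length at least $\ell$ and is $(\ell',c)$-coarse for all $\ell'\leq\ell$. A concatenation of $(\ell,c)$-coarse words is $(\ell,c)$-coarse. If $c<1/R$, then $1^M2^M\cdots R^M$ is $(\ell,c)$-coarse for all large $M$.

\begin{lem}\label{lem:coarse}
Let $K\subset\{1,\dots,R\}^{\N_0}$ be closed, and suppose that there is $\delta>0$ such that every periodic measure gives $K$ mass at least $\delta$. Then for every $c\in(0,1/R)$ there is $\xi\in K$ which has an $(\ell,c)$-coarse prefix for every $\ell\in\N$.
\end{lem}
\begin{proof}
Suppose that there is no such $\xi$. Let $\Tree$ be the set of finite sequences $(n_1,\dots,n_m)$ of positive integers, with $m\geq0$, for which there is a point of $K$ whose prefix of length $n_i$ is $(i,c)$-coarse for each $i\leq m$. By compactness of $K$, the tree $\Tree$ has no infinite branch.

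Let $s=(n_1,\dots,n_m)$ be any finite sequence of positive integers. We say that a position $q$ in a word $w$ \emph{escapes from $s$} if $s$ has an extension $(n_1,\dots,n_{m'})\notin\Tree$, with $m'\geq m$, such that for each $m<i\leq m'$ the subword of $w$ of length $n_i$ starting at $q$ exists and is $(i,c)$-coarse. Such a position still escapes when $w$ is placed inside a longer word. Let $e_s(w)$ be the fraction of positions of $w$ which escape from $s$.

Call a family $\W$ of non-empty words \emph{rich} if there is $\kappa>c$ such that $\W$ contains an $(\ell,\kappa)$-coarse word for every $\ell$. We prove the following statement for all $s$.

\smallskip
\noindent$(P_s)$\quad\emph{For every rich family $\W$ and every $\eta>0$ there is a concatenation $w$ of words from $\W$ with $e_s(w)>1-\eta$.}
\smallskip

If $s\notin\Tree$, then all positions escape and $(P_s)$ is trivial. Since $\Tree$ has no infinite branch, it suffices to prove $(P_s)$ assuming $(P_{sn})$ for all $n\in\N$. Here $sn$ denotes $s$ followed by $n$.

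Fix a rich family $\W$ with constant $\kappa$. We may assume that $\W$ is closed under concatenation. Choose a rational $\gamma\in(0,1)$ with $(1-\gamma)\kappa>c$. Put
\[
e(\ell)=\sup\{e_s(w): w\in\W\text{ is $(\ell,\kappa)$-coarse}\}.
\]
This is a non-increasing function of $\ell$. We show that its limit $e$ equals $1$, which gives $(P_s)$.

Fix $\ell\geq m+1$ and $\eta>0$. Choose an $(\ell,\kappa)$-coarse word $u\in\W$ and an integer $r$ with $(r-1)\kappa\geq rc$, and put $n=r|u|$. A subword of length $n$ of a power of $u$ contains $r-1$ complete copies of $u$, so it is $(m+1,c)$-coarse. Let $\W'$ be the family of all words $u^av^b$ such that
\[
v\in\W\text{ is $(\ell,\kappa)$-coarse},\qquad e_s(v)>e-\eta,\qquad
|u^a|=\gamma|u^av^b|,\qquad a\geq r/\eta .
\]
For every $\ell'\geq\ell$ we have $e(\ell')\geq e$, so $v$ can be chosen $(\ell',\kappa)$-coarse. Suitable $a$ and $b$ exist because $\gamma$ is rational, and then $u^av^b$ is $(\ell',(1-\gamma)\kappa)$-coarse. Thus $\W'$ is rich. By $(P_{sn})$ there is a concatenation $w$ of words from $\W'$ with $e_{sn}(w)>1-\eta$. This word belongs to $\W$ and is $(\ell,\kappa)$-coarse.

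We count the positions of $w$ which escape from $s$. The copies of the various words $v$ occupy $(1-\gamma)|w|$ positions, and they contribute at least $(1-\gamma)(e-\eta)|w|$ escaping positions. The blocks $u^a$ occupy the other $\gamma|w|$ positions. Discard the last $r$ copies of $u$ in each such block, that is, at most $\gamma\eta|w|$ positions in all. Each remaining position in these blocks starts an $(m+1,c)$-coarse subword of length $n$, so it escapes from $s$ whenever it escapes from $sn$. The blocks $u^a$ therefore contribute at least $(\gamma-\gamma\eta-\eta)|w|$ escaping positions. Altogether,
\[
e(\ell)\geq e_s(w)\geq\gamma+(1-\gamma)e-2\eta .
\]
Letting $\eta\to0$ and $\ell\to\infty$ we get $e\geq\gamma+(1-\gamma)e$. Hence $e=1$, and $(P_s)$ is proved.

Now apply $(P_s)$ to the empty sequence $s$ and the rich family $\{1^M\cdots R^M:M\in\N\}$. We obtain a word $w$ with $e_s(w)>1-\delta$. If a position $q$ of $w$ escapes from the empty sequence, then $\sigma^q(w^\infty)\notin K$, by the definition of $\Tree$. So the periodic measure on the orbit of $w^\infty$ gives $K$ mass less than $\delta$, a contradiction.
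\end{proof}

The next lemma says that an ergodic system cannot correlate strongly with many periodic sequences of coprime periods.

\begin{lem}\label{lem:spectral}
Let $\nu$ be an ergodic measure of a system $(Y,T)$ and let $f\in C(Y,[-1,1])$. Let $p_1,\dots,p_R$ be distinct primes. For $1\leq a\leq R$ let $\psi_a\colon\N_0\to[-1,1]$ be a $p_a$-periodic sequence whose mean has modulus at most $\beta$. Then there are $s_a\geq0$ with $\sum_as_a\leq\sqrt R$ such that the following holds. For every $\eta>0$ there are $L\in\N$ and a continuous function $D\geq0$ on $Y$ with $\int D\dd\nu<\eta$ and
\[
\Bigl|\frac1L\sum_{t=0}^{L-1}\psi_a(r+t)f(T^ty)\Bigr|\leq\beta+s_a+D(y)
\qquad\text{for all $y\in Y$, $r\in\N_0$ and $1\leq a\leq R$.}
\]
\end{lem}
\begin{proof}
For a complex number $\zeta$ of modulus one, the mean ergodic theorem shows that $\frac1L\sum_{t<L}\zeta^tf\circ T^t$ converges in $L^2(\nu)$ to the orthogonal projection $f_\zeta$ of $f$ on the eigenspace of $\bar\zeta$. Since $\nu$ is ergodic, $|f_\zeta|=\|f_\zeta\|_2$ almost everywhere. Put
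\[
s_a^2=\sum_{\zeta^{p_a}=1,\ \zeta\neq1}\|f_\zeta\|_2^2 .
\]
Different eigenspaces are orthogonal and the primes are distinct. So $\sum_as_a^2\leq1$, whence $\sum_as_a\leq\sqrt R$.

Expand $\psi_a(t)=\sum_{\zeta^{p_a}=1}c_\zeta\zeta^t$. Then $|c_1|\leq\beta$ and $\sum|c_\zeta|^2\leq1$. The average $G_{a,r,L}$ appearing in the statement converges in $L^2(\nu)$, as $L\to\infty$, to $\sum_\zeta c_\zeta\zeta^rf_\zeta$. By the Cauchy--Schwarz inequality, the modulus of this limit is at most $\beta+s_a$ almost everywhere. For large $L$ we can therefore take
\[
D=\sum_{a=1}^R\sum_{r=0}^{p_a-1}\max\bigl\{0,|G_{a,r,L}|-\beta-s_a\bigr\}.\qedhere
\]
\end{proof}

We can now prove the second main result.

\begin{thm}\label{thm:disjoint}
Let $(Y,T)$ be a topological dynamical system in which every point is generic for an ergodic measure. Let $\Omega=\Lambda^{\N_0}$ be the full shift over a compact metric alphabet $\Lambda$. Then
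\[
\{\mu\in\M_\sigma(\Omega):\text{$\mu$ is disjoint from every $\nu\in\M_T(Y)$}\}
\]
is a dense $G_\delta$ subset of $\M_\sigma(\Omega)$.
\end{thm}
\begin{proof}
Let $\varphi\in C(\Omega,[-\frac12,\frac12])$ depend on finitely many coordinates, let $f\in C(Y,[-1,1])$, and let $\delta\in(0,1)$. Denote by $\mathcal N(\varphi,f,\delta)$ the set of $\mu\in\M_\sigma(\Omega)$ for which some invariant measure $\lambda$ on $\Omega\times Y$ with first marginal $\mu$ satisfies
\[
\int\Bigl(\varphi(x)-\int\varphi\dd\mu\Bigr)f(y)\dd\lambda(x,y)\geq3\delta .
\]
This set is closed, as the projection of a compact set of measures $\lambda$. The complement of the set in the theorem is the union of the sets $\mathcal N(\varphi,f,\delta)$, where $\varphi$ and $f$ range over countable dense families and $\delta$ is rational. By Baire's theorem it suffices to show that each of these sets has empty interior.

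Suppose that $\mathcal N(\varphi,f,\delta)$ has an interior point $\mu_0$. We may assume that $\mu_0$ is the periodic measure on the orbit of a sequence $w^\infty$. Subtracting a constant from $\varphi$ does not change $\mathcal N(\varphi,f,\delta)$, so we may assume that $\int\varphi\dd\mu_0=0$ and $|\varphi|\leq1$. Let $\varphi$ depend only on the first $k$ coordinates, and put $h(x,y)=\varphi(x)f(y)$. Choose a neighbourhood $O\subset\mathcal N(\varphi,f,\delta)$ of $\mu_0$ on which $|\int\varphi\dd\mu|<\delta/4$. Then every $\mu\in O$ is the first marginal of an invariant measure $\lambda$ with
\begin{equation}\label{eq:corr}
\int h\dd\lambda\geq2\delta .
\end{equation}

\emph{Step 1: a family of words.}
Fix $R$ with $R^{-1/2}\leq\delta/4$, and put $c=(1-\delta/8)/R$. Choose distinct primes $p_1,\dots,p_R$, and let $w_a$ be the prefix of $w^\infty$ of length $p_a$. Suppose that $\chi\in C(\Omega)$ depends only on the first $k'$ coordinates. In any concatenation of the words $w_a$, the ergodic sum of $\chi$ over an occurrence of $w_a$ differs from $p_a\int\chi\dd\mu_0$ by at most $2\|\chi\|_\infty(k'+|w|)$. Hence, if the primes are large enough, every periodic concatenation of $w_1,\dots,w_R$ generates a measure in $O$. In particular, the mean of the $p_a$-periodic sequence $\psi_a(t)=\varphi(\sigma^t(w_a^\infty))$ has modulus at most $\delta/4$.

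Let $N=p_1\cdots p_R$ and $u_a=w_a^{N/p_a}$. For $\xi\in\{1,\dots,R\}^{\N_0}$ put $U(\xi)=u_{\xi_0}u_{\xi_1}\cdots\in\Omega$. The map $U$ is continuous and satisfies $\sigma^N\circ U=U\circ\sigma$.

\emph{Step 2: a point of $Y$ which follows long runs.}
Let $K$ be the set of all $\xi$ for which there are $0\leq j<N$ and $y\in Y$ such that
\begin{equation}\label{eq:follow}
A_nh\bigl(\sigma^jU(\xi),y\bigr)\geq\delta\qquad\text{for all }n\in\N .
\end{equation}
The set $K$ is closed, by compactness of $Y$. We check that it satisfies the assumption of Lemma \ref{lem:coarse}.

Let $\xi$ be periodic, and let $\mu\in O$ be the periodic measure on the orbit of $U(\xi)$. Take $\lambda$ as in \eqref{eq:corr}, and put $F=\{\inf_nA_nh<\delta\}$. Applying \eqref{eq:hopf} to $\delta-h$ we get $\int_Fh\dd\lambda\leq\delta$. Since $|h|\leq1$, the complement of $F$ has measure at least $\delta$. Thus for a proportion at least $\delta$ of the times $i$ in a period there is $y$ with $(\sigma^iU(\xi),y)\notin F$. If $i=mN+j$ is such a time, with $0\leq j<N$, then $\sigma^m\xi\in K$. So the periodic measure on the orbit of $\xi$ gives $K$ mass at least $\delta$.

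Lemma \ref{lem:coarse} now provides $\xi\in K$ and integers $n_\ell\geq\ell$ such that the prefix of $\xi$ of length $n_\ell$ is $(\ell,c)$-coarse for each $\ell$. Fix $j$ and $y$ as in \eqref{eq:follow}, and put $x=\sigma^jU(\xi)$.

\emph{Step 3: the contradiction.}
By assumption, $y$ is generic for an ergodic measure $\nu$. Apply Lemma \ref{lem:spectral} with $\beta=\delta/4$ and $\eta=\delta/8$ to obtain $s_a$, $L$ and $D$. Let $\ell$ be so large that $(\ell-1)N\geq L+k$, and put $M=Nn_\ell$.

Suppose that $a^\ell$ occurs at position $m$ in the prefix of $\xi$ of length $n_\ell$. Let $i\geq0$ satisfy $mN\leq i+j<(m+1)N$. Then $\varphi(\sigma^{i+t}x)=\psi_a(i+j-mN+t)$ for $0\leq t<L$, and so
\begin{equation}\label{eq:local}
A_Lh(\sigma^ix,T^iy)\leq\delta/4+s_a+D(T^iy).
\end{equation}
For each letter $a$ there are at least $cM-N$ such times $i$ in $[0,M)$, and different letters give disjoint sets of times. Choose a set $I_a$ of such times with $cM-N\leq|I_a|\leq cM$. At most $(1-Rc)M+RN$ times in $[0,M)$ lie outside all the sets $I_a$, and at these times $A_Lh\leq1$. Combining \eqref{eq:follow} and \eqref{eq:local} we obtain
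\begin{align*}
\delta\leq A_Mh(x,y)
&\leq\frac1M\sum_{i=0}^{M-1}A_Lh(\sigma^ix,T^iy)+\frac{2L}M\\
&\leq c\sum_{a=1}^R\Bigl(\frac\delta4+s_a\Bigr)+A_MD(y)+(1-Rc)+\frac{RN+2L}M .
\end{align*}
Let $\ell\to\infty$. Then $M\to\infty$ and $A_MD(y)\to\int D\dd\nu<\delta/8$. Since $c<1/R$ and $\sum_as_a\leq\sqrt R$, we arrive at
\[
\delta\leq\frac\delta4+R^{-1/2}+\frac\delta8+\frac\delta8\leq\frac{3\delta}4 ,
\]
which is impossible.
\end{proof}

\begin{cor}\label{cor:nonuniversal}
Let $(Y,T)$ be pointwise ergodic. For instance, $(Y,T)$ may be $\Fbar$-continuous, or all its orbit closures may be uniquely ergodic. Then there is a non-atomic ergodic measure of zero entropy on $\{0,1\}^{\N_0}$ which is disjoint from every invariant measure on $Y$. In particular, this measure is not a factor of any invariant measure on $Y$.
\end{cor}
\begin{proof}
Intersect the set in Theorem \ref{thm:disjoint} with the residual set of non-atomic ergodic measures of zero entropy.
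\end{proof}

Together with Theorem \ref{thm:model}, this shows that properties (E) and (G) differ already at the level of measure theory.

\begin{cor}
There is a pointwise generic system of entropy $\log2$ whose ergodic measures are, up to isomorphism, exactly those of the full shift on two symbols. Every pointwise generic system which carries all these measures contains a point generic for a non-ergodic measure.
\end{cor}
\begin{proof}
The full shift has a fixed point, so the first statement follows from Theorem \ref{thm:model}. The second follows from Corollary \ref{cor:nonuniversal}.
\end{proof}

\begin{rem}
Theorem \ref{thm:disjoint} also holds for two-sided shifts. Indeed, restriction to the non-negative coordinates is a homeomorphism between the two spaces of invariant measures. By invariance, a measure on $\Lambda^\Z\times Y$ is a product as soon as its projection to $\Lambda^{\N_0}\times Y$ is. Glasner and King \cite{GK98} showed that an isomorphism-invariant property is typical for invariant measures on $[0,1]^\Z$ if and only if it is typical for automorphisms of a non-atomic standard probability space. Hence a typical automorphism is disjoint from all invariant measures of any given pointwise ergodic system.
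\end{rem}

\begin{rem}
The residual set in Theorem \ref{thm:disjoint} has to depend on $Y$, since by the Jewett--Krieger theorem each single ergodic automorphism occurs in some $\Fbar$-continuous system. As for Theorem \ref{thm:model}, an ergodic measure on $X$ may have several isomorphic copies on $Y$, and the construction does not preserve dimension. We do not know whether the additional fixed point can always be avoided, or whether $Y$ can be taken to be a subshift when $X$ is one.
\end{rem}

\end{document}
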